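# Relaxing clock and laser locking in long-baseline optical interferometry using collective readout of quantum memories

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum memories allow distant telescopes to measure optical coherence without transporting starlight. Chahine et al. recently found that the standard time-bin readout needs clocks that agree to a fraction of the coherence time, together with phase-locked local oscillators. We determine how far these two requirements can be relaxed by changing the readout.

Let the timing and angular-frequency offsets between two sites be constant but unknown, with Gaussian spreads $\sigma_\tau$ and $\sigma_\nu$, and put $b=\sigma_\tau\sigma_\nu$. For photons read one at a time, the best mean-square instrumental visibility is $1/(1+b)$. At the fiducial parameters of Chahine et al., this relaxes the timing tolerance from 10 ps to 1 μs. However, any such readout needs a number of photons at least proportional to $b$ to find the fringe.

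A collective readout removes this limit. It finds the fringe among $K$ delay–frequency cells with $(1+o(1))\ln K/\chi(V)$ photons, where $\chi$ is an explicit function of the source visibility $V$, and no measurement does better. The saving is exponential. We prove that it is unavailable to receivers that measure fewer than order $\ln b$ photons jointly.

## 1. Introduction

### 1.1 Classical context and limitations

An interferometer shows fringes only when two offsets are compensated:

1. A delay $\tau$, caused by clock error or uncertain baseline geometry.
2. A frequency offset $\nu$, caused by detuned local oscillators (LOs) or uncertain relative velocity.

Radio arrays record the field and search for both afterwards [1]. In the optical, a mode contains $\epsilon\ll1$ photons, and such a record is dominated by vacuum noise. Direct detection avoids that noise, but each photon is used up by the setting at which it is detected.

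### 1.2 Quantum approaches

Entanglement can replace the transport of starlight [2], and quantum memories greatly reduce the entanglement needed [3]. Chahine et al. [4] calculated how the visibility of the memory protocol falls with time-bin synchronization error. For a coherence time $t_c=100$ ps, they require 10 ps timing and phase-locked LOs. Monnier's subsequent review lists the same kinds of requirement [5].

The closest earlier result is due to Liu et al. [6]. They learn a fixed delay from logarithmically many photons by measuring each photon in the frequency basis. They prove that this order is optimal and apply it to array calibration. We show that once the frequency offset is also unknown and $b$ is large, no single-photon measurement can retain that efficiency.

Collective measurements on stored starlight have recently been studied for multiparameter imaging [7], closure phase [8], and cancellation of atmospheric phase screens using photon pairs [9]. The advantage found here has a different origin: time shifts and frequency shifts do not commute. It arises for static offsets, and no bounded number of jointly measured photons achieves it.

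Several of our tools are known. Sequential hypothesis testing on the same copies is used for hidden subgroups [10] and channel decoding [11]. A sharp logarithmic threshold is known for the dihedral problem [12], a discrete counterpart of delay finding at unit visibility. Our lower bound follows the likelihood-ratio approach of Ref. [13], and related multi-copy bounds are known for coset states [14] and displacement amplitudes [15]. The single-mode Gaussian inequality underlying Lemma 1 appears in work on Gaussian channels and pulse design [16].

### 1.3 Scope of this paper

We consider one baseline, weak light, ideal memories, and offsets that stay constant during one stored record.

- Section 2 describes the readouts in physical terms.
- Section 3 proves three theorems and evaluates the resulting requirements.
- Section 4 identifies the technology they demand.
- Section 5 gives conclusions and open questions.

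## 2. Operating Principles

### 2.1 Classical Fringe Search as a Reference

A radio correlator tries many pairs $(\tau,\nu)$ on the same data. Enlarging the search range only raises the detection threshold, so the required signal grows logarithmically with the range. The question is whether individual optical photons can be reused in this way.

### 2.2 Single-Photon Readout

Each site writes the arrival bins of its photons coherently into memory. Teleporting one site's register to the other makes any measurement available. For one photon in $M$ bins this uses $\lceil\log_2(M+1)\rceil$ Bell pairs, as many as the parity checks of Ref. [3].

Those parity checks reveal the arrival bin. When the clocks disagree, the two paths lead to different bins and no longer interfere. Measuring frequency cures this, but fails in the same way when the LOs disagree. The best compromise is to measure in Gaussian wave packets of intermediate length.

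### 2.3 Collective Readout

With $N$ photons in memory, a processor can apply trial offsets, simulate a beam combiner, and ask only whether the imbalance between its outputs exceeds a threshold. It then undoes these operations. For a wrong trial the answer is almost certainly "no", so the stored light is barely disturbed and can be tested again.

## 3. Timing and Frequency Tolerance

### 3.1 Setup

A photon has a site label, $A$ or $B$, and an envelope in $L^2(\mathbb R)$, referred to the local clock and LO. The offsets $x=(\tau,\nu)$ act on envelopes by

$$(W_xu)(t)=e^{i\nu t}u(t-\tau).$$

Including the fringe phase $\phi$, write $\xi=(x,\phi)$ and

$$R_\xi=e^{i\phi}|B\rangle\langle A|\otimes W_x+\text{h.c.},\qquad R_\xi^2=1 .$$

The eigenvalues $\pm1$ of $R_\xi$ label the outputs of a beam combiner tuned to $\xi$.

Spectrally flat starlight of visibility $V\in(0,1]$ has correlation operator $\epsilon(1+VR_\xi)$. Local filters and gates are described by a Hilbert–Schmidt *capture operator* $\mathsf F=|A\rangle\langle A|\otimes F_A+|B\rangle\langle B|\otimes F_B$. We use the standard weak-light model [17], in which bunching is neglected and captured photons are independent, each in the state

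$$\rho_\xi=\frac{\mathsf F(1+VR_\xi)\mathsf F^\dagger}{Z},\qquad Z=\operatorname{tr}\mathsf F\mathsf F^\dagger. \tag{1}$$

The capture rate is independent of $\xi$, because $\operatorname{tr}\mathsf FR_\xi\mathsf F^\dagger=0$. A subscript $0$ on a state or distribution denotes the case $V=0$.

We take $\tau$ and $\nu$ to be independent centered Gaussians with standard deviations $\sigma_\tau,\sigma_\nu>0$, and $\phi$ to be independent and uniform.

Our impossibility results hold for every capture operator. Our protocols use a filter of coherence time $t_c$ followed by a gate of duration $T$:

$$F_A=F_B=F\propto g(\hat t/T)\,h(t_c\hat\omega),\qquad \hat\omega=-i\partial_t .$$

Here $g$ and $h$ are fixed bounded profiles of unit $L^2$ norm. Define

$$b=\sigma_\tau\sigma_\nu,\qquad K=(1+\sigma_\tau/t_c)(1+\sigma_\nu T).$$

Thus $K$ counts the resolvable cells in the search range. The *wide-record limit* means $\sigma_\tau/T\to0$ and $\sigma_\nu t_c\to0$. It places no bound on $b$.

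A combiner tuned to $\xi'$ has mean imbalance

$$\operatorname{tr}\rho_\xi R_{\xi'}=V\operatorname{Re}\big[e^{i(\phi-\phi')}C(x,x')\big],\qquad C(x,x')=\frac{\operatorname{tr}FW_xF^\dagger W_{x'}^\dagger}{\operatorname{tr}FF^\dagger}. \tag{2}$$

Both $FW_x$ and $W_{x'}F$ are a function of $\hat t$ times a function of $\hat\omega$. Their Hilbert–Schmidt inner product therefore factorizes:

$$C(x,x')=\int g(u)\,\overline{g(u-\tau'/T)}\,e^{i(\nu-\nu')Tu}du\;\int h(w+\nu t_c)\,\overline{h(w)}\,e^{-i(\tau-\tau')w/t_c}dw. \tag{3}$$

For a rectangular gate and the resonator filter $h(w)\propto(1+iw)^{-1}$ of Ref. [4], with $|\tau'|<T$,

$$|C(x,x')|=\Big(1-\frac{|\tau'|}{T}\Big)\left|\operatorname{sinc}\frac{(\nu-\nu')(T-|\tau'|)}{2}\right|\frac{e^{-|\tau-\tau'|/t_c}}{\sqrt{1+\nu^2t_c^2/4}}, \tag{4}$$

where $\operatorname{sinc}u=(\sin u)/u$.

For our protocols we treat time as continuous. This corresponds to the regime of Ref. [4] in which the bin width $t_w$ is much smaller than $t_c$ and the capture efficiency approaches one.

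### 3.2 An uncertainty bound

Consider a measurement $\{M_y\}$ on $k$ photons with capture operators $\mathsf F_1,\dots,\mathsf F_k$. Put $\mathbf F=\bigotimes_i\mathsf F_i$, and let $\Psi_y$ be $\mathbf F^\dagger M_y\mathbf F$ normalized to unit trace. Equation (1) gives

$$\ell_\xi(y):=\frac{p_\xi(y)}{p_0(y)}=\operatorname{tr}\Psi_y(1+VR_\xi)^{\otimes k},\qquad \sum_yp_0(y)\Psi_y=\bigotimes_i\frac{\mathsf F_i^\dagger\mathsf F_i}{Z_i}. \tag{5}$$

For continuous outcomes, read these as densities and integrals.

Introduce the packet length $t_0=\sqrt{\sigma_\tau/\sigma_\nu}$ and the operator $a=(\hat t/t_0+it_0\hat\omega)/\sqrt2$ on envelopes, so that $[a,a^\dagger]=1$. Up to a phase, $W_x$ is the displacement

$$D(\alpha)=e^{\alpha a^\dagger-\bar\alpha a},\qquad \alpha=\frac{\tau/t_0+i\nu t_0}{\sqrt2}.$$

The variable $\alpha$ is a circular Gaussian with $\mathbb E|\alpha|^2=b$.

**Lemma 1.** *For any one-photon state $\Psi$, and any state $\Psi'$ of $j\ge1$ photons,*

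$$\mathbb E_x\big|2\operatorname{tr}\Psi(|B\rangle\langle A|\otimes W_x)\big|^2\le\frac1{1+b},\qquad \mathbb E_\xi\big(\operatorname{tr}\Psi' R_\xi^{\otimes j}\big)^2\le\frac1{1+b}.$$

*Proof.* Let $U=\bigotimes_{i=1}^jD(s_i\alpha)$ with fixed signs $s_i=\pm1$. For any vectors $u,v$,

$$|\langle v|U|u\rangle|^2=\langle v\otimes u|\,U\otimes U^\dagger\,|u\otimes v\rangle .$$

The operator $U\otimes U^\dagger$ displaces the single mode $(2j)^{-1/2}\sum_is_i(a_i-a_i')$ by $\sqrt{2j}\,\alpha$. By circular symmetry, its average is diagonal in that mode's number basis. In terms of Laguerre polynomials, the eigenvalues are

$$\int_0^\infty\frac{e^{-r/(2jb)}}{2jb}\,e^{-r/2}L_n(r)\,dr=\frac1{1+jb}\Big(\frac{1-jb}{1+jb}\Big)^n .$$

Hence

$$\big(\mathbb E|\langle v|U|u\rangle|^2\big)^{1/2}\le\frac{\|u\|\,\|v\|}{\sqrt{1+b}}. \tag{6}$$

By convexity it suffices to prove the lemma for pure states $\psi$. The first claim follows from (6) and $2\|\psi_A\|\|\psi_B\|\le1$.

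For the second, write $\psi=\sum_{z\in\{A,B\}^j}|z\rangle\otimes\psi_z$, and let $z^c$ be $z$ with every label exchanged. Then $\langle\psi|R_\xi^{\otimes j}|\psi\rangle$ is a sum over $z$ of terms $\langle\psi_{z^c}|U_z|\psi_z\rangle$ times phases, with each $U_z$ of the form above. Apply the triangle inequality in $L^2$, then (6), then $\sum_z\|\psi_{z^c}\|\|\psi_z\|\le1$. ∎

### 3.3 Optimal visibility with synchronization error

For one photon, Eq. (5) becomes

$$\ell_\xi(y)=1+V\operatorname{Re}\big[e^{i\phi}\mathcal V_y(x)\big],\qquad \mathcal V_y(x)=2\operatorname{tr}\Psi_y(|B\rangle\langle A|\otimes W_x).$$

So $\mathcal V_y$ is the instrumental visibility of outcome $y$. We score a readout by

$$\mathcal Q=\mathbb E_x\sum_yp_0(y)|\mathcal V_y(x)|^2 .$$

The *Gaussian-packet readout* has elements

$$M(\zeta,z)=\tfrac12|\zeta\rangle\langle\zeta|\otimes|z\rangle\langle z|\frac{d^2z}{\pi},\qquad |\zeta\rangle=\frac{|A\rangle+\zeta|B\rangle}{\sqrt2},\quad\zeta\in\{\pm1,\pm i\},$$

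where $a|z\rangle=z|z\rangle$. On the envelope, this is the familiar joint measurement of two conjugate variables [18].

**Theorem 1.** *Every capture operator and every single-photon measurement satisfy*

$$\boxed{\;\mathcal Q\le\frac1{1+\sigma_\tau\sigma_\nu}\;}$$

*At every offset, the Gaussian-packet readout satisfies*

$$\sum_yp_0(y)|\mathcal V_y(x)|\ge e^{-(\tau^2/t_0^2+\nu^2t_0^2)/4}\,|C(x,x)|. \tag{7}$$

*For this readout, $(1+b)\mathcal Q\to1$ in the wide-record limit.*

*Proof.* The upper bound is Lemma 1 applied to each $\Psi_y$.

For any $\mu\in\mathbb C$, summing over $\zeta$ and using $e^{-\bar\mu a}e^{\mu a^\dagger}=e^{-|\mu|^2/2}D(\mu)$ gives

$$\sum_\zeta\int\bar\zeta\,e^{\mu\bar z-\bar\mu z}\,M(\zeta,z)=e^{-|\mu|^2/2}\,|B\rangle\langle A|\otimes D(\mu). \tag{8}$$

By definition,

$$p_0(y)\mathcal V_y(x)=\frac2Z\operatorname{tr}M_y\big(|B\rangle\langle A|\otimes FW_xF^\dagger\big).$$

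Multiply by the unit-modulus weight $\zeta e^{\bar\alpha z-\alpha\bar z}$ and sum over $y=(\zeta,z)$. By the adjoint of (8), the result has modulus $e^{-|\alpha|^2/2}|C(x,x)|$. This proves (7).

Cauchy–Schwarz now gives

$$\mathcal Q\ge\mathbb E\big[e^{-|\alpha|^2}|C(x,x)|^2\big]=\frac{\mathbb E'|C(x,x)|^2}{1+b}, \tag{9}$$

where $\mathbb E'$ is the Gaussian average with both variances divided by $1+b$. Translation is continuous in $L^2$, so (3) shows that the numerator tends to one. ∎

The phase of $\mathcal V_y(x)$ depends on both the outcome and the offsets. Events can therefore be combined only after $x$ has been found. We now determine how many photons that takes.

### 3.4 Photon cost of collective fringe acquisition

Fix a tolerance $0<\kappa\le1$. A readout *acquires the fringe* if it returns estimates with

$$|\hat\tau-\tau|\le\kappa t_c,\qquad|\hat\nu-\nu|\le\kappa/T .$$

Taking $\kappa=0.1$ supplies the timing precision required in Ref. [4]. A guess independent of $x$ succeeds with probability at most

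$$\min(1,t_c/\sigma_\tau)\,\min\big(1,1/(\sigma_\nu T)\big)\le4/K. \tag{10}$$

**Theorem 2.** *Define*

$$\boxed{\;N_*=\frac{\ln K}{\chi(V)},\qquad\chi(V)=\frac{1+V}2\ln(1+V)+\frac{1-V}2\ln(1-V)\;}$$

*Fix $V$, $\kappa$ and $\gamma\in(0,1)$, and let $K\to\infty$ in the wide-record limit.*

*(i) A collective readout of $\lceil(1+\gamma)N_*\rceil$ photons acquires the fringe with probability tending to one. The same readout works for any true visibility $V'\ge V$.*

*(ii) At visibility $V$, any readout of at most $(1-\gamma)N_*$ photons succeeds with probability tending to zero.*

We use Gao's union bound [11]. Suppose projective two-outcome tests are applied in sequence to a state $\rho$, and $P_1,P_2,\dots$ are the projectors onto the desired outcomes. Then all these outcomes occur with probability at least $1-4\sum_i\operatorname{tr}\rho(1-P_i)$.

*Proof of (i).* **The grid.** Fix $L$ and suppose that $x$ lies in the box $|\tau|\le L\sigma_\tau$, $|\nu|\le L\sigma_\nu$. By (3), uniformly for $x$ and $x'$ in the box,

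$$C(x,x')=C_\infty\big((\nu-\nu')T,\,(\tau'-\tau)/t_c\big)+o(1),$$

where $C_\infty$ is the characteristic function of the probability density $|g(u)|^2|h(w)|^2$. It is continuous, equals one at the origin, has modulus below one elsewhere, and vanishes at infinity. Hence $|C_\infty|\le1-\beta$ outside $[-\kappa,\kappa]^2$, for some $\beta\in(0,1]$.

Let $\mathrm{KL}$ denote binary relative entropy, so that $\chi(V)=\mathrm{KL}(\frac{1+V}2\|\frac12)$. Choose $0<\delta\le V\beta/4$ small enough that

$$I:=\mathrm{KL}\Big(\frac{1+V-2\delta}2\,\Big\|\,\frac{1+\delta}2\Big)>\frac{\chi(V)}{1+\gamma}. \tag{11}$$

Cover the box and the phase circle with a grid $\{\xi_j\}$ of spacings $d\,t_c$, $d/T$ and $d$, for a small constant $d$. It has $O(K)$ points. Put $c_j=\operatorname{tr}\rho_\xi R_{\xi_j}$. By (2), sufficiently far along the limit:

- (a) Some $c_j$ is at least $V'-\delta/2$.
- (b) All but $m$ indices have $c_j\le\delta$, where $m$ is independent of $K$ and $\xi$. Call those $m$ indices exceptional.
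- (c) Any $j$ with $c_j\ge V'-2\delta$ meets the acquisition tolerance.

**The measurement.** Draw $u$ uniformly from $[0,1]$ and form the positive thresholds $v_r=1-(r+u)\delta$, for $r=0,1,\dots$. For each $r$ in turn, run through the grid and measure the spectral projectors

$$\Pi_{r,j}=\mathbf 1\Big[\frac1N\sum_{i=1}^NR_{\xi_j}^{(i)}\ge v_r\Big]. \tag{12}$$

Return the first grid point that is accepted.

**The error.** The random shift keeps the thresholds away from the exceptional values $c_j$, where a test would disturb the state. Except with probability $2mN^{-1/3}/\delta$, each exceptional $c_j$ is at least $N^{-1/3}$ from every threshold. Assume this holds.

Let $(r_*,j_*)$ be the first test with $c_j>v_r$. By (a), $v_{r_*}\ge\max_jc_j-\delta\ge V'-2\delta$. So $j_*$ is exceptional, and by (c) it is a correct answer. We want every earlier test to reject and this one to accept.

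On the undisturbed state $\rho_\xi^{\otimes N}$, the sum in (12) is distributed as a sum of independent signs with mean $c_j$. By Hoeffding's inequality, an exceptional test gives the undesired outcome with probability at most $e^{-N^{1/3}/2}$. By Chernoff's bound, any other test before $(r_*,j_*)$ accepts with probability at most $e^{-NI}$. Gao's bound limits the total failure probability to

$$4(1+1/\delta)\big[m\,e^{-N^{1/3}/2}+O(K)\,e^{-NI}\big].$$

This tends to zero by (11). Letting $L$ grow sufficiently slowly removes the restriction to the box.

*Proof of (ii).* We may take $N=\lfloor(1-\gamma)N_*\rfloor$. Write

$$\rho_\xi=\sum_{s=\pm1}\frac{1+sV}2\,\frac{\mathsf F(1+sR_\xi)\mathsf F^\dagger}{Z}.$$

Each photon can thus be prepared by tossing a coin $s$ with mean $V$ and then preparing a state that does not depend on $V$. Fair coins produce $\rho_0$, on which any readout succeeds with probability at most $4/K$ by (10).

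The likelihood ratio of biased to fair coin strings is $e^Y$, where $Y=\sum_i\ln(1+s_iV)$. Under the biased coins, $Y$ has mean $N\chi(V)$ and variance $O(N)$. Splitting according to whether $Y$ exceeds $N\chi(V)+N^{2/3}$ gives

$$P(\text{success})\le O(N^{-1/3})+\frac4K\,e^{N\chi(V)+N^{2/3}}\longrightarrow0 .\qquad∎$$

At unit visibility, $N_*=\log_2K$: each photon supplies one bit of the offsets. Taking $\sigma_\nu T\to0$ also fixes the optimal constant for the two-site delay calibration considered in Ref. [6].

### 3.5 Readouts that hold few photons

A *$k$-photon readout* measures photons in blocks of at most $k$ and keeps only classical information between blocks. Capture operators, block sizes and measurements may all depend on earlier results. Entanglement between the sites is unlimited. In the weak-light model, the case $k=1$ includes direct-detection interferometers and the readouts of Refs. [2–4] and [6].

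Let $P_\xi$ be the distribution of all outcomes from at most $N$ photons. Define the average total variation distance

$$\Delta=\mathbb E_\xi\,\mathrm{TV}(P_\xi,P_0).$$

By (10), acquisition with probability $p$ requires $\Delta\ge p-4/K$. Merely detecting the fringe, with false-alarm and miss probabilities $e_1$ and $e_2$, requires $\Delta\ge1-e_1-e_2$.

**Theorem 3.** *(i) Every single-photon readout satisfies*

$$\boxed{\;N\ge\frac{2\Delta^2(1+\sigma_\tau\sigma_\nu)}{V^2}\;}$$

*(ii) For each $\theta\in(0,1]$, every $k$-photon readout satisfies*

$$N\ge\frac{\Delta^2(1+b)^\theta}{kV^2}\exp\!\big(-2kV^{2/(1+\theta)}\big). \tag{13}$$

*(iii) In the limit of Theorem 2, a single-photon readout acquires the fringe with any fixed probability below one using $O\big((1+b)V^{-2}\ln K\big)$ photons.*

*Proof.* **Adaptivity.** Fix $\xi$. Let $\Lambda$ be the likelihood ratio of the outcomes so far, and $\ell$ that of the next block. Under $P_0$, the conditional mean of $\ell$ is one. Conditional on the past,

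$$\mathbb E_0(1-\Lambda\ell)_+^2\le(1-\Lambda)_+^2+\mathbb E_0(\ell-1)^2. \tag{14}$$

For $\Lambda\le1$, this follows by dropping the positive part and expanding the square. For $\Lambda>1$, it follows from $(1-\Lambda\ell)_+\le|1-\ell|$.

Suppose that every measurement on $n\le k$ photons obeys

$$\mathbb E_\xi\sum_yp_0(y)\,(\ell_\xi(y)-1)^2\le n\lambda. \tag{15}$$

Sum (14) over the blocks and average over $\xi$. Under $P_0$ the past is independent of $\xi$, so (15) applies to each block. Since $\mathrm{TV}(P_\xi,P_0)=\mathbb E_0(1-\Lambda_{\rm final})_+$, Cauchy–Schwarz gives

$$\Delta^2\le N\lambda. \tag{16}$$

**Part (i).** Averaging over $\phi$ makes the left side of (15) equal to $V^2\mathcal Q/2$. By Theorem 1 we may take $\lambda=V^2/[2(1+b)]$.

**Part (ii).** Expand (5) as

$$\ell_\xi(y)-1=\sum_{j=1}^nV^j\operatorname{tr}\Psi_yE_j,\qquad E_j=\sum_{|S|=j}\prod_{i\in S}R_\xi^{(i)} .$$

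Let $\|\cdot\|_2$ be the root mean square over $\xi$ and $y\sim p_0$. Applying Lemma 1 to each subset $S$ gives

$$\|\operatorname{tr}\Psi_yE_j\|_2\le\binom nj(1+b)^{-1/2}.$$

Completeness of the measurement gives a second bound. We have $(\operatorname{tr}\Psi_yE_j)^2\le\operatorname{tr}\Psi_yE_j^2$. In the average state in (5), the $R_\xi^{(i)}$ are independent unbiased signs. Therefore

$$\|\operatorname{tr}\Psi_yE_j\|_2\le\binom nj^{1/2}.$$

Take the geometric mean of these two bounds, with weights $\theta$ and $1-\theta$. Put $q=2/(1+\theta)\ge1$ and $w=V^q$. Hölder's inequality and $(1+w)^n-1\le nwe^{nw}$ give

$$(1+b)^{\theta/2}\|\ell-1\|_2\le\sum_{j=1}^n\Big[\binom njw^j\Big]^{1/q}\le n^{1-1/q}\big(nwe^{nw}\big)^{1/q}\le nVe^{nw}.$$

So (15) holds with $\lambda=kV^2e^{2kw}(1+b)^{-\theta}$, and (16) yields (13).

**Part (iii).** Use the grid of Theorem 2, with $\delta=V\beta/4$ and a large fixed $L$. In the $\alpha$-plane, the box is covered by $O(1+b)$ unit discs. For a disc centered at $\alpha_0$, apply $D(-\alpha_0)$ to the $B$ component and perform the Gaussian-packet readout.

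Consider a grid point $\xi_j$ whose displacement $\alpha_j$ lies in this disc, and put $\mu=\alpha_j-\alpha_0$. By (8), for a suitable known phase $\vartheta_j$, the quantity

$$2e^{|\mu|^2/2}\operatorname{Re}\big[e^{i\vartheta_j}\bar\zeta\,e^{\mu\bar z-\bar\mu z}\big]$$

is an unbiased estimator of $c_j$. Its modulus is at most $2\sqrt e$. By Hoeffding's inequality and a union bound, $O(\delta^{-2}\ln K)$ photons per disc estimate every $c_j$ to within $\delta/2$, with probability tending to one. By (a) and (c), the largest estimate then gives a correct answer. ∎

Suppose now that $b\to\infty$ with $\ln K=O(\ln b)$. For example, $T=b\sigma_\tau$ and $1/t_c=b\sigma_\nu$ give $K=(1+b^2)^2$. At fixed $V$ and fixed success probability there are three regimes:

- **Bounded blocks.** The photon cost is linear in $b$ up to a logarithm, by (13) with $\theta=1$ and part (iii).
- **Blocks with $k\le\ln(1+b)/[30V^2\ln(e/V)]$.** Choose $\theta=1/\ln(e/V)$, so that $V^{2/(1+\theta)}\le V^{2-2\theta}\le e^2V^2$. Then $N\ge\Delta^2(1+b)^{\theta/2}/(kV^2)$, which still grows as a power of $b$.
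- **Blocks with $k\ge(1+\gamma)N_*$.** Since $\chi(V)\ge V^2/2$, only $O(V^{-2}\ln b)$ photons are needed in total.

The block size needed for the exponential saving is thus determined to within a factor $O(\ln(e/V))$.

### 3.6 Requirements

We evaluate the bounds at $t_c=10^{-10}$ s and $\epsilon=10^{-6}$, as in Ref. [4]. With the resonator filter, the two sites together capture $10^4$ photons per second.

**Small spread.** Take $T=100$ μs, $\sigma_\tau=1$ μs, and $\sigma_\nu/2\pi=20$ kHz, the LO figure tabulated in Ref. [4]. Then $b=0.126$. Equation (4) gives $|C(x,x)|^2\ge1-2|\tau|/T-\nu^2t_c^2/4$. By (9), the Gaussian-packet readout has $\mathcal Q\ge0.87$, against an upper limit of $0.89$.

For comparison, the time-bin readout at $\nu=0$ has visibility $f(\tau)/f(0)$, where, in integral form and up to normalization,

$$f(\tau)=t_w^{-2}\int_0^{t_w}\!\!\int_0^{t_w}e^{-|t-t'-\tau|/t_c}\,dt\,dt' .$$

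A frequency offset cannot increase it, because the filtered bin mode is nonnegative. At $t_w=t_c$ we have $f(0)=2/e$ and $\int f\,d\tau=2t_c$. Hence $\mathcal Q\le e\,t_c/(\sqrt{2\pi}\,\sigma_\tau)<1.1\times10^{-4}$.

**Large spread.** Take $V=1$, $T=20$ ms, $\sigma_\tau=100$ μs and $\sigma_\nu/2\pi=100$ MHz, so that $b\approx6.3\times10^4$. By Theorem 3(i), detecting the fringe with both error probabilities below 1% takes more than $1.2\times10^5$ photons if they are read singly.

A collective measurement needs at most 150. To see this, cover the $\pm3\sigma$ box with spacings $0.04t_c$, $1/T$ and $\pi/10$. The box omits probability less than $0.006$, and the grid has fewer than $e^{40}$ points. By (4), its best point has $c_j>0.938$.

Let $\Pi_j$ be the test (12) with threshold $0.8$ and $N=150$. By Chernoff's bound, each test accepts $\rho_0^{\otimes N}$ with probability below $e^{-55}$. The best test rejects $\rho_\xi^{\otimes N}$ with probability below $e^{-7.5}$.

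Following the quantum OR construction [19], report a fringe if the observable $S=\sum_j\Pi_j$ is at least $10^{-4}$. Markov's inequality bounds the false-alarm probability by $10^4e^{-15}<0.004$. If $P$ projects onto $S<10^{-4}$, then $P\Pi_jP\le PSP$ gives $\|P\Pi_j\|\le10^{-2}$. The miss probability is therefore at most $(10^{-2}+e^{-3.75})^2+0.006<0.008$.

**Table 1.** Requirements of the three readouts. The last two columns assume $\sigma_\tau\ll T$ and $\sigma_\nu t_c\ll1$.

| Parameter | Time-bin readout [4] | Gaussian-packet readout | Collective readout |
|---|---|---|---|
| Offsets tolerated | About $t_c/10$, with locked LOs | $\sigma_\tau\sigma_\nu\lesssim1$ without scanning | Any product $\sigma_\tau\sigma_\nu$ |
| Photons to acquire the fringe | Offsets supplied externally | $O((1+b)V^{-2}\ln K)$ | $(1+o(1))\ln K/\chi(V)$ |
| Photons held at once | 1 | 1 | All those used for acquisition |

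## 4. Keystone Areas of Technology Development

**Memory.** Holding $N$ arrival addresses and teleporting them to one site takes $O(N\log(T/t_w))$ qubits and Bell pairs. The cost per photon remains logarithmic, but all $N$ photons must stay coherent throughout the search.

**Processing.** The collective readout performs $O(K)$ tests. This is far beyond present hardware for the second example above. Our results concern photon cost, and we make no claim of computational efficiency. Even delay finding alone is tied to the dihedral hidden subgroup problem [6]. The Gaussian-packet readout is the nearer-term option, because its search runs on classical data.

**Short-term stability.** The values of $\tau$, $\nu$ and $\phi$ need not be known, but they must not drift during a record. Laser linewidth and atmospheric piston therefore limit $T$. With unlocked LOs, $\phi$ also contains an unknown laser phase, so the astronomical phase must come from closure or differential measurements.

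## 5. Conclusions and Outlook

### 5.1 Conclusions

The need to synchronize to within a coherence time comes from reading the memory in time bins. For the best single-photon readout, the limit is set by the product of the timing and frequency uncertainties, through $\mathcal Q=1/(1+\sigma_\tau\sigma_\nu)$.

When this product is large, every single-photon receiver pays proportionally in photons to find the fringe. This includes an ideal direct-detection interferometer. A collective memory readout needs only $\ln K/\chi(V)$ photons to leading order, and this is optimal.

### 5.2 Outlook

Three questions remain open. The single-photon bounds differ by a factor of order $\ln K$. The exact block size at which the cost becomes logarithmic is unknown. Theorem 3 also does not cover receivers that carry a small quantum state from one block to the next.

Where stabilized links and accurate baseline models exist, classical locking will remain simpler. Collective acquisition is most relevant where the offsets must be learned from the starlight itself, as they may be for widely separated moving stations.
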